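# Rebound of a Cubic-Quartic Droplet from a Defect Wall Far Above the Adiabatic Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the extended Gross-Pitaevskii equation with attractive cubic and repulsive quartic interactions, the bright soliton becomes a flat-top droplet when the atom number $N$ is large. The threshold velocity for crossing a narrow wall is usually obtained by equating kinetic energy and barrier height, which gives $v_{\rm thr}\propto N^{-1/2}$. We prove that this law fails at large $N$. For a delta wall of any fixed strength, and for every bounded repulsive wall of finite width, the droplet stays on the incident side for all time at every speed up to a constant times $N^{-1/3}$. Its kinetic energy can thus exceed the barrier by a factor of order $N^{1/3}$. Above the adiabatic threshold it rebounds like an elastic rod, after a contact lasting one round trip of sound. The proof concerns the full equation and uses no trial function.

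## I. Introduction

Quantum fluctuations can arrest the collapse of an attractive Bose mixture and bind it into a liquid [1]. Such droplets, and their crossover from bright solitons, have been observed in $^{39}$K [2]. In a cigar-shaped trap they are modelled by a nonlinear Schrödinger equation with a cubic mean-field term and a quartic beyond-mean-field (BMF) term.

The scattering of ordinary solitons by a point defect has long been studied [3], and several regimes are understood rigorously. Fast solitons split according to the linear transmission coefficient [4]. Slow solitons obey Newton's law near a weak defect [5]. Caliaro and Noja recently used an energy threshold to prove that a repulsive defect confines a sufficiently slow soliton to one side for all time [6].

For the cubic-quartic equation, Debnath, Khan and Panigrahi identified transmission, trapping and reflection by variational and numerical methods [7]. Treating the soliton as undeformable, they obtained the adiabatic threshold

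$$v_{\rm thr}^2=2U_{\max}/N, \tag{1}$$

where $U_{\max}$ is the height of the effective barrier. For droplets $U_{\max}$ saturates, so Eq. (1) gives $v_{\rm thr}\propto N^{-1/2}$. Debnath, Khan and Malomed stated this flat-top law for the quadratic-cubic model, and noted that deformation matters in their simulations [8]. Pöschl-Teller defects have been studied by variational approximations and simulations in Refs. [9,10].

A long droplet, however, carries sound [11] and acts as an acoustic cavity [12]. Each of its edges is close to a kink. A single kink is orbitally stable [13], and a viscous particle equation has been put forward for its motion in a potential [14]. We know of no earlier proof that a droplet is reflected at energies far above the barrier.

Our objective is to give such a proof. The droplet is stopped layer by layer by a compression wave, so the wall only has to bear a small pressure. This is Saint-Venant's classical picture of the impact of a rod [15]. To justify it we combine Bogomolny's decomposition of the energy [16], the relative energy method [17], and a weighted momentum. Weighted momenta are a standard tool [18]; the one constructed here is exactly monotone, which makes the result valid for all time.

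Sec. II gives the model and the main statement. In Sec. III we derive energy estimates that are uniform in $N$. Sec. IV treats the collision and the threshold velocity, and Sec. V concludes.

## II. Theoretical Model

We consider the untrapped equation of Ref. [7],

$$i\psi_t=-\tfrac12\psi_{xx}+\mathcal V(x)\psi+g|\psi|^2\psi+g'|\psi|^3\psi,\qquad g<0<g',$$

with $\int|\psi|^2dx=N$. The bulk density, chemical potential and sound speed of the liquid are

$$n_0=\Big(\frac{5|g|}{6g'}\Big)^2,\qquad \mu_0=-\frac{|g|n_0}{6},\qquad c=\frac{\sqrt{|g|n_0}}{2}.$$

Setting $\psi=\sqrt{n_0}\,e^{-i\mu_0t}u(cx,c^2t)$ gives

$$iu_t=-\tfrac12u_{xx}+Vu+f(|u|^2)u,\qquad \int|u|^2dx=L=\frac{3g'N}{5\sqrt{|g|}}. \tag{2}$$

Here $f(\rho)=G'(\rho)=\frac23-4\rho+\frac{10}3\rho^{3/2}$, with

$$G(a^2)=\tfrac12\beta(a)^2,\qquad \beta(a)=\tfrac2{\sqrt3}\,a(1-a)\sqrt{1+2a}.$$

In these units the bulk density and the sound speed equal one, and $L$ is the droplet length.

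By a *wall* we mean either of the following:

- $V=\varepsilon\delta(x)$ with any $\varepsilon>0$. This corresponds to $\mathcal V=V_0\delta(x)$ with $V_0=c\varepsilon$.
- A bounded, compactly supported $V\ge0$ that is not almost everywhere zero. We translate it so that $[0,b]$ is the smallest interval containing its support.

Both barriers used in Ref. [7] are included. Constants $C$, and those implicit in $O(\cdot)$, depend only on $V$.

Equation (2) is locally well posed in $H^1$ and conserves norm and energy [19]. It is globally well posed because $G,V\ge0$. We write the energy as

$$E=H[u]+\int V|u|^2,\qquad H[u]=\int\Big(\tfrac12|u_x|^2+G(|u|^2)\Big)dx-2\sigma,$$

where $\sigma=\int_0^1\beta(a)\,da$ is the energy of one edge.

Let $\rho=|u|^2$, $j={\rm Im}(\bar uu_x)$ and $P=\int j$. The pressure and the stress are

$$p=\rho f-G=2\rho^2(\sqrt\rho-1),\qquad S=|u_x|^2+p.$$

Note that $f(1)=p(1)=0$ and $f'(1)=p'(1)=1$. We have $\rho_t+j_x=0$. For a weight $\alpha(x,t)$ with $\alpha,\alpha_t,\alpha_x,\alpha_{xx}$ bounded,

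$$\frac d{dt}\int\alpha j=\int\Big[\alpha_tj+\alpha_x(S+V\rho)+\big(\tfrac14\alpha_{xx}+V\alpha\big)\rho_x\Big]dx. \tag{3}$$

For the delta wall we require instead the jump $\alpha_x(0^+)-\alpha_x(0^-)=-4\varepsilon\alpha(0)$. The integral is then taken over $x\ne0$, and the terms containing $V$ are replaced by $\frac\varepsilon2[\alpha_x(0^+)+\alpha_x(0^-)]\rho(0)$.

To obtain Eq. (3), insert Eq. (2) in $-{\rm Im}\int(2\alpha\bar u_x+\alpha_x\bar u)u_t$ and integrate by parts. For the delta wall, use $u_x(0^+)-u_x(0^-)=2\varepsilon u(0)$. This is legitimate for data in the domain of the linear Hamiltonian, and the time-integrated identity extends to $H^1$ by continuous dependence.

Let $K$ be the kink defined by $K'=-\beta(K)$ and $K(0)=\frac12$. The *edges* $z_-<z_+$ of a wave function are the outermost points where its modulus is $\frac12$. We associate with them

$$A(x)=K(x-z_+)K(z_--x),\qquad \chi=\mathbf 1_{[z_-,z_+]}.$$

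For an ideal rod striking a wall at speed $v$, the excess density and the velocity are

$$(\bar\mu,\bar w)=\begin{cases}(v,\,0), & x>|L-t|-L,\\ (0,\ v\,{\rm sgn}(L-t)), &\text{otherwise.}\end{cases} \tag{4}$$

The compressed zone fills the rod at $t=L$ and disappears at $t=2L$.

**Theorem.** *For every wall there are $c_0,C>0$ with the following property. Let $v>0$ and*

$$v^3L+v\le\eta\le c_0\min(1,v^2L). \tag{5}$$

*Let $u(0)\in H^1$ satisfy $\int|u(0)|^2=L$ and*

$$H[e^{-ivx}u(0)]\le\eta,\qquad \int V|u(0)|^2\le\eta,\qquad -\eta/v\le z_+(0)\le0. \tag{6}$$

*(a) No passage. For all $t\ge0$, $\int_0^\infty\rho\,dx\le C\eta$.*

*(b) Rod-like contact. For all $t\ge0$,*

$$\|\rho-(1+\bar\mu)A^2\|_2^2+\|j-\bar wA^2\|_2^2\le C\eta,$$

$$P(t)=v\big(L-\min(t,2L)\big)+O(\sqrt{L\eta}).$$

*(c) Permanent rebound. For all $t\ge2L$,*

$$H[e^{ivx}u(t)]\le C\eta,\qquad z_+(t)=-v(t-2L)+O\big(t\sqrt{\eta/L}\big).$$

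Condition (6) describes a slightly excited droplet moving towards the wall. The kinetic energy $v^2L/2$ may be arbitrarily large.

## III. Variational Analysis

We first show that small $H$ forces the shape of a single droplet, with constants independent of its length.

**Lemma 1.** *There is $\theta_0>0$ such that the following holds. Let $U\in H^1$ satisfy $\int|U|^2\in[L/2,2L]$ and $H[U]\le\theta$, where $1/L\le\theta\le\theta_0$. Put $a=|U|$. Then $H[U]\ge-C/L$ and*

$$\|a-A\|_{H^1}^2+\int\big(|U_x|^2-a_x^2\big)\le C\theta. \tag{7}$$

*If in addition $z_+\le1$ and $\int V|U|^2\le\theta$, then*

$$\|U\|^2_{H^1(0,\infty)}\le C\theta,\qquad z_+\le-1. \tag{8}$$

*Proof.* Since $\int(a_x^2+\beta(a)^2)\le C$, we have $a\le C$ and $\int_{a\le1/2}a^2\le C$. The set $\{a>\frac12\}$ therefore has measure at least $L/C$. It contains a point $x_0$ with $(1-a(x_0))^2\le C/L$.

Put $h=a_x+{\rm sgn}(x-x_0)\beta(a)$. Completing the square on both sides of $x_0$ gives

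$$H[U]=\tfrac12\int\big(|U_x|^2-a_x^2\big)+\tfrac12\int h^2-2\int_{a(x_0)}^1\beta.$$

The last term is $O(1/L)$. Hence $H\ge-C/L$, and the two nonnegative terms are $O(\theta)$.

On $(x_0,\infty)$ the difference $\xi=a-K(\cdot-z_+)$ solves

$$\xi_x+\Big(\int_0^1\beta'(K+\tau\xi)\,d\tau\Big)\xi=h,\qquad \xi(z_+)=0.$$

We have $\beta'(0)=2/\sqrt3$ and $\beta'(1)=-2$. While $\xi$ is small, the coefficient therefore exceeds $1$ far to the right of $z_+$ and is below $-1$ far to the left. Integrating outward from $z_+$ gives

$$|\xi(x)|\le C\int e^{-|x-x'|}|h(x')|\,dx'.$$

This keeps $\xi$ small by continuity, and yields $\|\xi\|_{H^1(x_0,\infty)}\le C\sqrt\theta$. The left side is treated in the same way. At $x_0$ both kinks are within $C\sqrt\theta$ of $1$. Their tails are exponential, so replacing each kink by the product $A$ costs $O(\sqrt\theta)$ in $H^1$. This proves (7).

Under the additional hypotheses, (7) gives $\int VA^2\le C\theta$. Hence $K(b-z_+)^2\le C\theta$, with $b=0$ for the delta wall. Since $|K'|\le CK$, also $K(-z_+)^2\le C\theta$. The exponential decay of $K$ and (7) now give (8). ∎

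Write $\Gamma=e^{-|x-z_+|}+e^{-|x-z_-|}$, so that $|A-\chi|+|A_x|\le C\Gamma$. The current of $U$ satisfies $j_U^2=a^2(|U_x|^2-a_x^2)$. From (7) and the Cauchy-Schwarz inequality,

$$|U_x|^2+(a-\chi)^2\le C\Gamma+r,\qquad r\ge0,\quad\int r\le C\theta, \tag{9}$$

$$\int|a^2-\chi|+\int|j_U|\le C\sqrt{L\theta},\qquad \|j_U\|_2^2\le C\theta. \tag{10}$$

The profile $A$ crosses $\frac12$ transversally. Any modulus within $C\sqrt\theta$ of $A$ in the maximum norm thus has edges within $O(\sqrt\theta)$ of $z_\pm$. In particular, along a continuous path in $H^1$ the edges can jump by at most $O(\sqrt\theta)$. This suffices for the continuity arguments below. For example, while the energy bounds hold, (8) prevents $z_+$ from crossing the interval $(-1,1]$.

### Energy Calculation

The free stationary states $e^{-i\nu t}Q(x)$ satisfy $Q'^2=\beta(Q)^2-2\nu Q^2$ with $0<Q<1$. The norm $\int Q^2$ is continuous in $\nu$. It is comparable to $\log(1/\nu)$ as $\nu\to0^+$, because $\beta$ has a simple zero at $1$. For each large $L$ there is therefore a droplet $Q_L$ with $\int Q_L^2=L$ and $\nu$ exponentially small in $L$. Since $\int Q_L'^2\le2\sigma$,

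$$H[Q_L]=\int Q_L'^2+\nu L-2\sigma\le1/L. \tag{11}$$

We also need the energy cost of a local change of velocity and density.

**Lemma 2.** *Let $U$ be as in Lemma 1, let $v$ be small, and let $\ell\ge1$. Suppose real functions $\Theta,\lambda$ satisfy $|\Theta_x|+|\lambda|+\ell|\lambda_x|\le Cv$. Suppose also that $\Theta_x$ and $\lambda$ vanish outside a closed set $B$ with $\int_B|U|^2\le C\ell$. Then*

$$H[e^{i\Theta}(1+\lambda)U]\le C(\theta+v+v^2\ell).$$

*Proof.* We have $\|((1+\lambda)U)_x-U_x\|_2\le Cv$, so the factor $1+\lambda$ changes the kinetic energy by $O(v)$. The phase changes it by at most $C\int_B(v|j_U|+v^2a^2)$.

Since $|a^2f(a^2)|\le Ca|a-\chi|$, the integral of $G$ changes by at most $C\int_B(va|a-\chi|+v^2a^2)$. By (7),

$$\int_B\big(|j_U|+a|a-\chi|\big)\le C\big(1+\sqrt{\ell\theta}\big).$$

Finally, $v\sqrt{\ell\theta}\le v^2\ell+\theta$. ∎

## IV. Scattering Analysis

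### Effect of Defect Wall

The next lemma shows that a wall cannot pull the droplet back, however long the two stay close.

**Lemma 3.** *For every wall there are $\rho_*>0$ and a bounded weight $\alpha(x)$, equal to $1$ for $x\le0$, with the following property. The quantity $\int\alpha j$ is nonincreasing in time as long as $\rho\le\rho_*$ on $[0,\infty)$.*

*Proof.* Write $\omega=-\alpha'$ and consider first a bounded wall. By Eq. (3), we must show that

$$\mathcal B=\int_0^\infty\Big[\omega\big(|u_x|^2+V\rho+p\big)+\big(\tfrac14\omega'-V\alpha\big)\rho_x\Big]dx\ \ge0.$$

*Inside the wall.* Let $y''=2Vy$ with $y=1$ for $x\ge b$. Then $y\ge1$ and $-m\le y'\le0$, where $m=-y'(0)>0$. The function $q=-y'/y\ge0$ satisfies $q'=q^2-2V$. Define $\alpha$ on $[0,b]$ by the linear equation

$$\tfrac12\omega+q\alpha=q(0)+m^2\int_0^xy^{-2},\qquad\alpha(0)=1. \tag{12}$$

Then $\omega(0)=0$, and differentiation gives

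$$\tfrac12\omega'=q\omega+q^2(1-\alpha)+2V\alpha+(m^2-y'^2)/y^2. \tag{13}$$

While $\alpha\ge0$, the pair $(1-\alpha,\omega)$ solves a linear system with nonnegative coefficients, nonnegative source and zero initial data. Hence $\omega'\ge4V\alpha$ there. Once $\alpha\le0$, Eq. (12) gives $\omega>0$ directly. Thus $\omega$ is positive on $(0,b]$ and nondecreasing near $0$. In particular $\omega(x)\le C\omega(x')$ for $0\le x\le x'\le b$.

By Eq. (13),

$$\Lambda:=\tfrac14\omega'-V\alpha-q\omega=\tfrac12\big(m^2y^{-2}-q^2\alpha-q\omega\big).$$

Differentiating the last expression gives $\Lambda'=\omega(V-q^2)$. Moreover $\Lambda(0)=0$ and $\Lambda(b)=m^2/2$. The integrand of $\mathcal B$ on $[0,b]$ is therefore $\omega|u_x+qu|^2+\omega p+(\Lambda\rho)_x$. Its integral is

$$\int_0^b\omega\big(|u_x+qu|^2+p\big)+\tfrac12m^2\rho(b). \tag{14}$$

Now $u_x+qu=y(u/y)_x$. Integrating $(u/y)_x$ from $x$ to $b$, and using $\omega(x)\le C\omega(x')$, gives

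$$\int_0^b\omega\rho\le C\Big(\rho(b)+\int_0^b\omega|u_x+qu|^2\Big).$$

Since $p\ge-2\rho_*\rho$, the expression (14) is at least $\frac14m^2\rho(b)$ for small $\rho_*$. Put $\omega_b=\omega(b)$.

For the delta wall take $b=0$, $m=2\varepsilon$ and $\omega_b=\omega(0^+)=4\varepsilon$. The jump condition holds, and the point term contributes $\frac12m^2\rho(0)$ to $\mathcal B$ in place of (14).

*Beyond the wall.* For $x>b$ set

$$\omega=\omega_be^{-\gamma(x-b)},\qquad\gamma=m^2/\omega_b,\qquad\phi=e^{-\gamma(x-b)/2}u.$$

Then $\alpha$ is bounded. Completing the square and using $p\ge-2\rho^2$, this region contributes at least

$$\omega_b\big(\|\phi_x\|_2^2-2J\big)-\tfrac14m^2\rho(b),\qquad J=\int_b^\infty e^{\gamma(x-b)}|\phi|^4,$$

with the norm taken on $(b,\infty)$. We integrate $J$ by parts and drop a nonpositive boundary term:

$$J\le\frac4\gamma\int_b^\infty e^{\gamma(x-b)}|\phi|^3|\phi_x|\le\frac{4\sqrt{\rho_*}}\gamma\sqrt J\,\|\phi_x\|_2.$$

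So $2J\le\|\phi_x\|_2^2$ if $\rho_*\le\gamma^2/32$. Adding the two regions gives $\mathcal B\ge0$. ∎

### The Contact Stage

We now prove the theorem. Let $M$ be a large constant, and choose $c_0$ small depending on $M$. Until $M$ is fixed in Step 4, the constants $C$ do not depend on it. Set

$$\ell=M\eta/v^2,\qquad\theta=M^2\eta,\qquad L'=(1-v)L.$$

Condition (5) gives $\eta\ge1/L$ and

$$vL\le\ell/M,\qquad 1/v\le\ell\le L/100,\qquad \sqrt{L\theta}\le\sqrt v\,\ell,\qquad\theta/v\le\sqrt v\,\ell. \tag{15}$$

We smooth the rod solution on the scale $\ell$. Choose a smooth odd function $k$ with $k(s+2L')=-k(s)$ and $k=v/2$ on $[\ell,2L'-\ell]$, such that $|k|+\ell|k'|+\ell^2|k''|\le Cv$. For $0\le t\le t_*:=2L'-4\ell$, put $s=t+2\ell$ and

$$w=k(s-x)-k(s+x),\qquad\mu=k(s-x)+k(s+x),\qquad x\le0.$$

On $[-\ell,0]$ we have $(w,\mu)=(0,v)$, and we extend these values to $x>0$. Then

$$w_t+\mu_x=0,\qquad\mu_t+w_x=0,\qquad \mu=w_x=0\ \text{ at }x=-L'.$$

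The derivatives of $w$ and $\mu$ are supported in a set $\Omega(t)$ that meets $[-2L,0]$ in measure $O(\ell)$.

Let $\chi_0=\mathbf 1_{[-L',0]}$ and define

$$\tilde u=\frac{e^{-i\int_0^xw}}{\sqrt{1+\mu}}\,u,\qquad \mathcal G=E-\int wj-\int\mu(\rho-\chi_0)+\tfrac12\int\chi_0(w^2+\mu^2).$$

In this subsection $z_\pm,\chi,\Gamma,r$ refer to $\tilde u$, and $\tilde\rho=|\tilde u|^2$. We work on an initial time interval on which

$$H[\tilde u]\le\theta,\qquad\int V\rho\le\theta,\qquad-\theta/v\le z_+\le0, \tag{16}$$

and we improve these bounds.

**Step 1: the rear edge.** Conservation of the norm and (10) give

$$L=\int(1+\mu)\tilde\rho=z_+-z_-+\int\chi\mu+O(\sqrt{L\theta}).$$

By (15), the offset $\Delta=z_-+L'$ therefore satisfies

$$\Delta=\int\chi\mu-vL+O(\sqrt v\,\ell). \tag{17}$$

In particular $|\Delta|\le C\ell/M+C\sqrt v\,\ell\le\ell/2$.

Call a time *active* if $|s-L'|\le2\ell$. These are the times when the sound front is near the rear edge. At all other times $\mu=0$ on $|x+L'|<\ell$, and $\Omega$ avoids this interval.

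At active times $\mu=v$ on $[-L'+3\ell,0]$. Hence $\int\chi\mu=vL+O(v\ell)$, and Eq. (17) gives $|\Delta|\le C\sqrt v\,\ell$. Also $|\mu|+\ell|w_x|\le Cv|x+L'|/\ell$. It follows that

$$\Big|\int_{-L'}^{z_-}\mu\Big|\le Cv^2\ell,\qquad\Big|\int_{-L'}^{z_-}w_x\Big|\le Cv^2, \tag{18}$$

and both integrals vanish at inactive times.

**Step 2: $\mathcal G$ controls the deviation.** Completing the square gives

$$\mathcal G=\int\Big[\tfrac12|u_x-iwu|^2+G(\rho)-\big(\mu+\tfrac12w^2\big)\rho+\chi_0\Pi\Big]-2\sigma+\int V\rho,$$

where $\Pi=\mu+\frac12\mu^2+\frac12w^2$. We have $|u_x-iwu|=|(\sqrt{1+\mu}\,\tilde u)_x|$ and $\int_\Omega\tilde\rho\le C\ell$. The gradient term thus equals $\frac12\int|\tilde u_x|^2+O(v)$.

Since $\rho=(1+\mu)\tilde\rho$, Taylor expansion gives

$$\begin{aligned}G(\rho)-\big(\mu+\tfrac12w^2\big)\rho+\chi\Pi={}&G(\tilde\rho)+\mu\big[\tilde\rho f(\tilde\rho)-\tilde\rho+\chi\big]\\&+\mu^2\big[\tfrac12\tilde\rho^2f'(\tilde\rho)-\tilde\rho+\tfrac12\chi\big]\\&+\tfrac12w^2[\chi-\tilde\rho]+O(v^3\tilde\rho).\end{aligned}$$

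Because $f(1)=0$ and $f'(1)=1$, the first bracket is $O((|\tilde u|-\chi)^2)$. The other two are $O(|\tilde\rho-\chi|)$. By (9), (10) and (15), the terms after $G(\tilde\rho)$ integrate to

$$O\big(v+v^2\sqrt{L\theta}+v^3L\big)=O(M\eta).$$

It remains to add $\int(\chi_0-\chi)\Pi$. The rear part is $O(v^2\ell)=O(M\eta)$ by Step 1. The front part is exactly $(v+v^2/2)|z_+|$. Hence

$$\mathcal G=H[\tilde u]+\int V\rho+\big(v+\tfrac12v^2\big)|z_+|+O(M\eta). \tag{19}$$

**Step 3: $\mathcal G$ is almost conserved.** The last integral in the definition of $\mathcal G$ is constant, since $w\mu=0$ at $x=-L'$ and at $x=0$. The weight $w$ vanishes near the wall, so $V$ drops out of Eq. (3). Using also the continuity equation,

$$\dot{\mathcal G}=-\int w_x(S-\rho+\chi)-\tfrac14\int w_{xx}\rho_x-\int w_x(\chi_0-\chi). \tag{20}$$

From $p(1)=0$, $p'(1)=1$ and $1/\ell\le v$ we obtain the pointwise bound

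$$|S-\rho+\chi|+\ell^{-1}|\rho_x|\le C\big(|\tilde u_x|^2+(|\tilde u|-\chi)^2+v^2\chi\big).$$

By (9), the first two terms of Eq. (20) are at most

$$C\frac v\ell\int_\Omega\big(v^2\chi+r+\Gamma\big)$$

in absolute value. We integrate over a time not exceeding $2L$.

- The term $v^2\chi$ contributes $O(v^3L)$.
- The term $r$ contributes $O(vL\theta/\ell)=O(M\eta)$.
- The term $\Gamma$ contributes $O(v)$ during the active times, whose total length is $4\ell$. At other times $\Omega$ is at distance at least $\ell/2$ from both edges, and the contribution is $O(e^{-\ell/2})=O(v)$.

The last term of Eq. (20) has no front part. By (18) it contributes $O(v^2\ell)$. Altogether,

$$|\mathcal G(t)-\mathcal G(0)|\le CM\eta. \tag{21}$$

**Step 4: closing the estimate.** At $t=0$ we have $(w,\mu)=(v,0)$ on $[-\frac32L,-3\ell]$. By (6) and Lemma 1, the integral of $|u(0)|^2$ outside this interval is $O(\ell)$. Lemma 2, applied to $e^{-ivx}u(0)$ with $\eta$ in place of $\theta$, gives $H[\tilde u(0)]\le CM\eta$.

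The front edge of $u(0)$ lies in $[-\eta/v,-1]$ by (8), and that of $\tilde u(0)$ differs from it by $O(\sqrt\theta)$. So (16) holds strictly at $t=0$ for large $M$, and Eq. (19) gives $\mathcal G(0)\le CM\eta$.

Equations (19) and (21) now yield

$$H[\tilde u]+\int V\rho+v|z_+|\le CM\eta.$$

Since $H\ge-C/L\ge-C\eta$, each term is separately at most $CM\eta$. We fix $M$ so that this is less than $\theta/2=M^2\eta/2$. Moreover $z_+\le-1$ by (8). By continuity, (16) holds on all of $[0,t_*]$. From now on constants may depend on $M$.

Statement (a) on $[0,t_*]$ follows from (8). For (b), write

$$\rho=(1+\mu)\tilde\rho,\qquad j=w\rho+(1+\mu)j_{\tilde u}.$$

On $[z_-,z_+]$ the pair $(\mu,w)$ coincides with $(\bar\mu,\bar w)$ outside a set of measure $O(\ell)$. We have $v^2\ell=O(\eta)$ and, by (5), $v\ell=O(\sqrt{L\eta})$. Both estimates in (b) therefore follow from (7) and (10). Replacing the edges of $\tilde u$ by those of $u$ changes $A$ by $O(\sqrt\eta)$ in $H^1$, which does not affect them.

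### The Rebound Stage

At $t=t_*$ we have $(w,\mu)=(-v,0)$ on $[-\frac32L,-3\ell]$. Consider the energy in the receding frame,

$$\mathcal I(t)=H[e^{ivx}u]+\int V\rho=E+vP(t)+\tfrac12v^2L. \tag{22}$$

Lemma 2, applied to $\tilde u(t_*)$, gives $\mathcal I(t_*)\le C\eta$.

Fix a small $\theta_1$ depending only on $V$. Suppose that $\mathcal I\le\theta_1$ and $z_+\le0$ on $[t_*,t]$. Applying (8) to $e^{ivx}u$ gives

$$z_+\le-1,\qquad \sup_{x\ge0}\rho\le\rho_*,\qquad\Big|\int(\alpha-1)j\Big|\le C.$$

Lemma 3 then implies $P(t)\le P(t_*)+C$. By Eq. (22),

$$\mathcal I(t)\le\mathcal I(t_*)+Cv\le C\eta.$$

For small $c_0$ this is less than $\theta_1/2$, so the bound persists for all $t\ge t_*$. Since $0\le2L-t_*\le C\ell$, Lemma 1 and (10) give (a), (b) and the first estimate of (c) for these times.

To locate the droplet, fix $t_1\ge t_*$. Let $\zeta$ rise linearly from $0$ at $z_+(t_1)-L/2$ to $1$ at $z_+(t_1)-L/4$, and be constant elsewhere. By (10),

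$$\frac d{dt}\int\zeta\big(x+v(t-t_1)\big)\rho\,dx=\int\zeta'\,(j+v\rho)=O\big(\sqrt{\eta/L}\big).$$

Also by (10), the integral on the left equals $z_+(t)+v(t-t_1)$ up to a constant and an error $O(\sqrt{L\eta})$. This holds while that position is within $L/4$ of $z_+(t_1)$. Continuity therefore gives

$$z_+(t)=z_+(t_1)-v(t-t_1)+O(\sqrt{L\eta}),\qquad 0\le t-t_1\le L.$$

We iterate from $t_*$, noting that $|z_+(t_*)|+v(2L-t_*)=O(\sqrt{L\eta})$. This gives the second estimate of (c) and completes the proof of the theorem. ∎

### Threshold Velocity

We finally apply the theorem to a boosted stationary state, as in Ref. [7].

**Corollary.** *For every wall there are $c_1,c_2,L_0>0$ such that the following holds for $L\ge L_0$. Launch $u(0)=e^{ivx}Q_L(x-x_{\rm in})$ with its front edge at $-d$, where $\log L\le d\le L^{1/3}$. If*

$$0<v\le c_1L^{-1/3},$$

*then the transmitted fraction $L^{-1}\int_0^\infty\rho$ is at most $1/L$ for all $t\ge0$. If also $v^2L\ge c_2$, the theorem applies with $\eta=v^3L+vd$, and*

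$$-\frac{P(t)}{P(0)}=1+O\Big(v+\frac d{vL}\Big)\qquad\text{for all }t\ge2L. \tag{23}$$

*Proof.* By (11) and Lemma 1, $\int V|u(0)|^2\le C/L$ and $E=\frac12v^2L+O(1/L)$.

Suppose $v^2L\le c_2$, with $c_2$ small. Conservation of $E$ lets us apply (8) to $u$ itself, and by continuity it holds at all times.

Suppose instead $v^2L\ge c_2$. Then $\eta\le c_1^3+c_1$, while $\eta/(v^2L)=O(L^{-1/6})$ and $\eta L\to\infty$. Hence (5) and (6) hold for small $c_1$ and large $L$. Statement (a) bounds the transmitted fraction. Equation (23) follows from Eq. (22), because $|\mathcal I|\le C\eta$. ∎

Since $Q_L<1$, the effective barrier satisfies $U_{\max}\le\int V$. Equation (1) therefore predicts passage whenever $v^2L>2\int V$. The corollary shows that the true threshold is larger by at least a constant times $N^{1/6}$. Table I compares the two descriptions.

| Observable | Adiabatic approximation | Full equation |
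|---|---|---|
| Threshold velocity | $\propto N^{-1/2}$ | $\ge{\rm const}\cdot N^{-1/3}$ |
| Outcome | transmission | reflection, for all time |
| Final velocity | $v_s$ | $-v_s(1+o(1))$ |
| Time for which the front is held | does not stop | $2N/(n_0c)$, to leading order |

*Table I. A droplet at a fixed wall, in the original units. The last three rows refer to incident speeds $N^{-1/2}\ll v_s\le{\rm const}\cdot N^{-1/3}$.*

## V. Conclusion

We have proved that a wall of any fixed strength reflects a large cubic-quartic droplet at all speeds up to order $N^{-1/3}$. At the top of this range the kinetic energy is of order $N^{1/3}$. This is far more than is needed to climb the barrier or to cut the droplet in two, yet neither ever happens. The energy is stored as compression and is returned almost completely.

To leading order, the momentum decreases at the constant rate $n_0cv_s$ during the contact time

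$$t_c=\frac{2N}{n_0c}=\frac{864\,g'^3N}{125\,|g|^{7/2}}.$$

This time is independent of the wall and of the incident speed. Its cubic dependence on $g'$ makes it a possible probe of the BMF interaction.

The result is asymptotic in $N$. It does not conflict with the simulations of Ref. [7] at $N=2$, and it does not cover wells or harmonic traps. We have obtained a lower bound on the threshold and do not claim that the exponent $1/3$ is optimal. The proof stops when the error $v^3L$ becomes comparable to the surface and barrier energies. Whether the threshold stays positive as $N\to\infty$ remains open.

## References

[1] D. S. Petrov, Phys. Rev. Lett. **115**, 155302 (2015).

[2] C. R. Cabrera *et al.*, Science **359**, 301 (2018); P. Cheiney *et al.*, Phys. Rev. Lett. **120**, 135301 (2018).

[3] R. H. Goodman, P. J. Holmes and M. I. Weinstein, Physica D **192**, 215 (2004).

[4] J. Holmer, J. Marzuola and M. Zworski, Commun. Math. Phys. **274**, 187 (2007).

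[5] J. Holmer and M. Zworski, J. Mod. Dyn. **1**, 689 (2007).

[6] M. Caliaro and D. Noja, arXiv:2603.09775.

[7] A. Debnath, A. Khan and P. K. Panigrahi, arXiv:2305.12697.

[8] A. Debnath, A. Khan and B. Malomed, arXiv:2302.13367, Eq. (41).

[9] X. Hu, Z. Li, Y. Guo, Y. Chen and X. Luo, arXiv:2305.09960.

[10] S. R. Otajonov, U. R. Eshimbetov, B. A. Umarov and F. Kh. Abdullaev, arXiv:2604.26895.

[11] M. Tylutki, G. E. Astrakharchik, B. A. Malomed and D. S. Petrov, Phys. Rev. A **101**, 051601(R) (2020).

[12] M. O. D. Alotaibi, L. Al Sakkaf and U. Al Khawaja, arXiv:2611.10964.

[13] J. Holmer, P. G. Kevrekidis and D. E. Pelinovsky, arXiv:2512.08840.

[14] P. G. Kevrekidis and D. E. Pelinovsky, arXiv:2610.02541.

[15] A. E. H. Love, *A Treatise on the Mathematical Theory of Elasticity*, 4th ed. (Cambridge University Press, 1927).

[16] E. B. Bogomolny, Sov. J. Nucl. Phys. **24**, 449 (1976).

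[17] C. M. Dafermos, Arch. Ration. Mech. Anal. **70**, 167 (1979).

[18] Y. Martel, F. Merle and T.-P. Tsai, Duke Math. J. **133**, 405 (2006).

[19] T. Cazenave, *Semilinear Schrödinger Equations* (AMS, 2003), Ch. 3. For its application to the delta potential, see R. Fukuizumi, M. Ohta and T. Ozawa, Ann. Inst. H. Poincaré C **25**, 837 (2008).
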